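\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{tikz}
\usepackage{microtype}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem*{hexagonlemma}{Lemma~\ref{hexagon}}

\title{A short proof of the tight edge bound for matchstick graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 52C10. Secondary 05C10}
\keywords{matchstick graph, plane unit-distance graph, isoperimetric inequality}

\begin{document}

\begin{abstract}
A matchstick graph is formed by non-crossing segments of length one in the plane.
Confirming a conjecture of Harborth, Lavoll\'ee and Swanepoel showed that such a graph on $n$ vertices has at most $3n-\sqrt{12n-3}$ edges.
We give a short proof of this theorem that needs no induction and no numerical estimates.
It uses the Euler formula and one elementary isoperimetric inequality, which is applied both to the whole graph and to its clusters of triangles.
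\end{abstract}

\maketitle

\section{Introduction}
A \emph{matchstick graph} is a finite plane graph all of whose edges are line segments of length $1$.
Harborth introduced these graphs in 1981 and conjectured that the largest number of edges on $n$ vertices is $\lfloor 3n-\sqrt{12n-3}\rfloor$; see \cite{lighter} and \cite[p.~225]{BMP}.
He had earlier determined this to be the maximum for \emph{penny graphs}, in which no two vertices are closer than $1$, and for every $n$ it is attained by a piece of the triangular lattice \cite{harborth}.
Lavoll\'ee and Swanepoel first obtained the conjectured bound with a factor $0.976\dots$ in front of the square root \cite{LS1}, and then proved the conjecture itself.

\begin{theorem}[Lavoll\'ee and Swanepoel \cite{LS2}]\label{main}
Every matchstick graph with $n\geq 1$ vertices and $e$ edges satisfies $e\leq 3n-\sqrt{12n-3}$.
\end{theorem}

Later work has considered triangle-free matchstick graphs \cite{GPST} and unit-distance graphs with few crossings per edge \cite{GT,GPaST}, but the only proof of Theorem~\ref{main} that we know of is the original one.
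That proof is an induction whose step consists of twelve claims.
It relies on the theorem for penny graphs, on the classical isoperimetric inequality (which disposes of $n<147$), on a second isoperimetric inequality adapted to the triangular lattice, and on a series of numerical estimates.

In this note we prove Theorem~\ref{main} directly.
Of the tools just listed we keep only the second isoperimetric inequality, in the following form.
Call a segment \emph{aligned} with an equilateral triangle if it is parallel to one of the three sides.

\begin{lemma}\label{hexagon}
Let $W$ be a closed polygonal path made up of $\ell$ unit segments, at most $\ell_*$ of which are not aligned with a given equilateral triangle.
If the convex hull of $W$ contains $t$ non-overlapping equilateral triangles of side $1$, in any orientations, then
\[ 6t\leq \ell\bigl(\ell+\tfrac13\ell_*\bigr). \]
\end{lemma}

The case $\ell_*=0$ is the hexagonal case of L'Huilier's inequality \cite{FT}; for polyiamonds it also follows from a theorem of Harary and Harborth \cite{HH}.
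For simple polygons, Lemma~\ref{hexagon} is a slight weakening of \cite[Lemma~2]{LS2}.
We include a short proof, so the only result that we quote is the Euler formula.

Several ideas below come from \cite{LS2}: the weighted count $F$ of non-triangular faces, the use of a circumscribed hexagon, and the comparison of the boundary of the graph with the boundaries of its lattice pieces (see the proofs of Claims~9 and~11 there).
The main difference is that we measure a piece by its triangles instead of its vertices.
Triangle counts add up exactly, so all pieces can be handled in a single inequality, and there is no need to show that one of them is large.
The other new step is a congruence that absorbs the lower-order terms for all $n$ at once.

\subsection{Proof outline}
Let $b$ be the length of the outer face and $f_3$ the number of inner triangular faces.
The Euler formula reduces the theorem to the inequality $6f_3\leq (b+F)^2$, up to a lower-order term (Claim~\ref{euler}).
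We fix an equilateral triangle with which as much of the boundary as possible is aligned, and let $b_*$ be the length of the rest of the boundary.

If $b_*$ is large, then no cluster of triangles can occupy much of the boundary, and we apply Lemma~\ref{hexagon} to each cluster (Claim~\ref{clusters}).
If $b_*$ is small, we apply it to the boundary itself (Claim~\ref{whole}).
The two ranges meet at $b_*=6F$, and in both of them we obtain $(3n-e)^2\geq 12n-7$.
Considering squares modulo $12$ improves this to $(3n-e)^2\geq 12n-3$.

\subsection{Definitions}
Let $G$ be a connected matchstick graph.
Every edge of $G$ has two \emph{sides}, and each side \emph{borders} exactly one face.
The \emph{length} of a face is the number of sides that border it, which is also the length of the closed walk around the face.
The \emph{boundary} of $G$ is the closed walk around the outer face.
It may repeat vertices and edges, and we always count its edges with multiplicity.
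The convex hull of the boundary contains $G$, as the extreme points of the convex hull of $G$ are incident with the outer face.
By a \emph{triangle of $G$} we mean an inner face of length $3$.
Such a face is an equilateral triangle of side $1$.

\section{Proof}
\subsection{Setting up}
Let $G$ be a matchstick graph with $n$ vertices and $e$ edges.
Squaring shows that
\[ \sqrt{12x-3}+\sqrt{12y-3}\geq\sqrt{12(x+y)-3}\qquad\text{for all } x,y\geq 1, \]
so Theorem~\ref{main} holds for $G$ if it holds for each component.
It is also clear for $n\leq 2$.
We therefore take $G$ to be connected with $n\geq 3$.
Then every face has length at least $3$.

Write $b\geq 3$ for the length of the boundary of $G$.
Choose an equilateral triangle in the plane for which the number $b_*$ of non-aligned edges of the boundary is as small as possible.
Any single edge is aligned with some equilateral triangle, so
\begin{equation}\label{bstar}
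b_*+1\leq b.
\end{equation}

\subsection{The Euler formula and double counting}
Suppose that $G$ has $f$ inner faces, $f_i$ of which have length $i$, and put $F=\sum_{i\geq 4}(i-3)f_i$.
For $i\geq 4$ we have $1\leq i-3$ and $i\leq 4(i-3)$, and therefore
\begin{equation}\label{faces}
f\leq f_3+F\qquad\text{and}\qquad\sum_{i\geq 4}if_i\leq 4F.
\end{equation}
Our goal is to show that the integer
\[ \Delta=12n-3-(3n-e)^2 \]
is not positive.

\begin{claim}\label{euler}
$3n-e>0$ and $\Delta\leq 6f_3+6F-(b+F)^2$.
\end{claim}
\begin{proof}
The Euler formula says that $n=e-f+1$, and counting the sides of edges gives $2e=3f+b+F$.
Hence
\[ 3n-e=b+F+3>0\qquad\text{and}\qquad 2n=f+b+F+2. \]
Substituting these, we find
\[ \Delta=6f+6(b+F)+9-(b+F+3)^2=6f-(b+F)^2, \]
and \eqref{faces} completes the proof.
\end{proof}

\subsection{Clusters of triangles}
Call two triangles of $G$ adjacent if they share an edge, and call the connected components under this adjacency \emph{clusters}.
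Adjacent triangles have the same three edge directions, so all edges in a cluster are aligned with any one of its triangles.

\begin{claim}\label{clusters}
$6f_3\leq(b-b_*+4F)(b+4F)$.
\end{claim}
\begin{proof}
Let the $j$th cluster consist of $t_j$ triangles.
Their vertices and edges form a connected matchstick graph $G_j$, whose boundary has length $b_j$, say.
Lemma~\ref{hexagon} with $\ell_*=0$ gives $6t_j\leq b_j^2$.

Say that a side of an edge of $G$ is \emph{exposed} if it does not border a triangle of $G$.
Exactly $b$ exposed sides border the outer face of $G$, and by \eqref{faces} at most $4F$ border inner faces.

Consider one of the $b_j$ sides that border the outer face of $G_j$.
The opposite side of the same edge borders a triangle of the $j$th cluster, so the side under consideration determines $j$.
It is also exposed, since a triangle of $G$ bordered by it would belong to the same cluster and would be an inner face of $G_j$.
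Consequently $\sum_j b_j\leq b+4F$.

Moreover, the edges of $G_j$ are all aligned with one triangle, so by the minimality of $b_*$, at most $b-b_*$ of these $b_j$ sides border the outer face of $G$.
Thus $b_j\leq b-b_*+4F$ for every $j$, and
\[ 6f_3=\sum_j 6t_j\leq\sum_j b_j^2\leq(b-b_*+4F)\sum_j b_j\leq(b-b_*+4F)(b+4F).\qedhere \]
\end{proof}

\subsection{The isoperimetric inequality}
We next supply the proof of Lemma~\ref{hexagon}, which does not depend on the claims above.

\begin{hexagonlemma}
Let $W$ be a closed polygonal path made up of $\ell$ unit segments, at most $\ell_*$ of which are not aligned with a given equilateral triangle.
If the convex hull of $W$ contains $t$ non-overlapping equilateral triangles of side $1$, in any orientations, then
\[ 6t\leq \ell\bigl(\ell+\tfrac13\ell_*\bigr). \]
\end{hexagonlemma}
\begin{proof}
Let $u_1,u_2,u_3$ be the outer unit normals of the given triangle, and define $\lambda_i(x)=\frac{2}{\sqrt3}\langle x,u_i\rangle$, so that $\lambda_1+\lambda_2+\lambda_3=0$.
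Let $m_i$ and $M_i$ be the minimum and the maximum of $\lambda_i$ on $W$, and put $w=\sum_{i}(M_i-m_i)$.
We show that
\begin{equation}\label{width}
6t\leq w^2\leq\ell\bigl(\ell+\tfrac13\ell_*\bigr).
\end{equation}

For the second inequality, set $\|v\|=\frac12\sum_i|\lambda_i(v)|$, which equals $\max_i|\lambda_i(v)|$ because the $\lambda_i$ sum to zero.
A vector $v$ of Euclidean length $1$ therefore has $\|v\|^2\leq\frac43$.
If it is also aligned, then the $\lambda_i(v)$ are $0,1,-1$ in some order, and $\|v\|=1$.
Let $v_1,\dots,v_\ell$ be the steps of $W$.
Along the closed path, $\lambda_i$ goes from $m_i$ to $M_i$ and back, so $2(M_i-m_i)\leq\sum_k|\lambda_i(v_k)|$.
Summing over $i$ and using the Cauchy--Schwarz inequality, we get
\[ w^2\leq\Bigl(\sum_k\|v_k\|\Bigr)^2\leq\ell\sum_k\|v_k\|^2\leq\ell\bigl(\ell+\tfrac13\ell_*\bigr). \]

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.7,line join=round]
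\fill[black!12] (1.5,0)--(4,0)--(5,1.732)--(4.1,3.291)--(1.9,3.291)--(0.75,1.299)--cycle;
\draw (0,0)--(6,0)--(3,5.196)--cycle;
\draw[line width=1pt] (1.5,0)--(4,0)--(5,1.732)--(4.1,3.291)--(1.9,3.291)--(0.75,1.299)--cycle;
\node at (0.75,0.42) {$C_1$};
\node at (5,0.58) {$C_2$};
\node at (3,3.93) {$C_3$};
\node at (2.9,1.65) {$H$};
\end{tikzpicture}
\caption{Removing three corners from the triangle $S$ leaves the hexagon $H$ circumscribed about $W$}
\label{corners}
\end{figure}

For the first inequality, consider the equilateral triangle
\[ S=\{x:\lambda_i(x)\leq M_i\text{ for }i=1,2,3\}\supseteq W. \]
The distances from any point of $S$ to its three sides add up to $\frac{\sqrt3}{2}\sum_iM_i$.
This is the height of $S$, so its side length is $s=\sum_iM_i$, and $\lambda_i$ ranges over $[M_i-s,M_i]$ on $S$.
The corner $C_i=\{x\in S:\lambda_i(x)<m_i\}$ is thus an equilateral triangle, possibly empty, of side $a_i=s-(M_i-m_i)\geq0$.
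Note that $\sum_i a_i=3s-w$.

The three corners are pairwise disjoint (Figure~\ref{corners}).
Indeed, $\lambda_3\leq -m_1-m_2$ on $W$, so a point of $C_1\cap C_2$ would have $\lambda_3>-m_1-m_2\geq M_3$, which is impossible in $S$.
The other two pairs are symmetric.
The set $H=S\setminus(C_1\cup C_2\cup C_3)$ is convex and contains $W$, so it contains the $t$ triangles.
Comparing areas in units of $\sqrt3/4$ gives
\[ t\leq s^2-\sum_i a_i^2\leq s^2-\tfrac13(3s-w)^2=\tfrac16w^2-\tfrac12(2s-w)^2\leq\tfrac16w^2. \]
This proves \eqref{width}.
\end{proof}

Taking $W$ to be the boundary of $G$ gives our second bound on $f_3$.

\begin{claim}\label{whole}
$6f_3\leq b\bigl(b+\frac13b_*\bigr)$.
\end{claim}

\subsection{The conclusion}
If $b_*\geq 6F$, then Claim~\ref{clusters} gives
\[ 6f_3\leq(b-2F)(b+4F)=(b+F)^2-9F^2. \]
By Claim~\ref{euler}, and since $F$ is a non-negative integer, $\Delta\leq 6F-9F^2\leq 0$.

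Otherwise $b_*+1\leq 6F$, and Claims~\ref{euler} and~\ref{whole} give
\begin{align*}
\Delta&\leq\tfrac13bb_*-2bF+6F-F^2\\
&=\tfrac13(b-3)(b_*-6F)+b_*-F^2\\
&\leq b_*+1-\tfrac13b-F^2 &&\text{as $b\geq3$ and $b_*-6F\leq-1$}\\
&\leq\tfrac23(b_*+1)-F^2 &&\text{by \eqref{bstar}}\\
&\leq 4F-F^2\leq 4.
\end{align*}

In both cases $\Delta\leq4$, that is, $(3n-e)^2\geq 12n-7$.
A square is congruent to $0$, $1$, $4$ or $9$ modulo $12$, so none of $12n-7$, $12n-6$, $12n-5$, $12n-4$ is a square.
Hence $(3n-e)^2\geq 12n-3$.
Since $3n-e>0$ by Claim~\ref{euler}, we conclude that $e\leq 3n-\sqrt{12n-3}$, which is Theorem~\ref{main}.
\qed

\end{document}
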